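\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Facet Counts of Four-Dimensional Polytopes are Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no algorithm can decide whether a given linear inequality holds for all convex $4$-polytopes, when its variables count vertices, vertex--facet incidences, and facets of specified combinatorial types. We also construct a fixed finite list of polyhedra for which it is undecidable whether a given polyhedron is the base of a simple $4$-polytope whose other facets come from the list. Both results hold in every dimension $d\ge4$. In dimension five, it is undecidable whether a given finite list of facets can be assembled into any simple polytope at all. The proofs show that the combinatorial types of facets can enforce colored local rules without losing convexity.
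\end{abstract}

\section{Introduction}

If a simple three-dimensional polyhedron has $p_k$ faces with $k$ sides, then Euler's formula gives $\sum_k(6-k)p_k=12$. Eberhard's theorem~\cite{Ebe,Gru} provides a converse: any numbers of non-hexagonal faces that obey this equation can be completed to a simple polyhedron by adding hexagons. The facets of higher-dimensional polytopes are much less well understood. Perles and Shephard~\cite{PS} asked which polytopes can be the only facet type of a polytope one dimension higher. They and others~\cite{Bar69,Sch} found polytopes that cannot, but no characterization. A second line of research looks for linear inequalities that play the role of Euler's formula~\cite{Bay,EKZ}, and a third uses such constraints to show that certain faces are unavoidable~\cite{Kal90,DFG}.

Some families of $4$-polytopes with restricted facets do have a complete description. Eppstein's $4$-treetopes~\cite{Epp} have one arbitrary facet, the base, and all of their other facets are roofless polyhedra. He characterized their graphs and recognized them in polynomial time. In contrast, recognizing the face lattices of arbitrary $4$-polytopes is complete for the existential theory of the reals~\cite{RZ}. Even that problem is decidable, however, because its input describes the whole polytope.

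In this paper we show that when only the facets are described, decidability is lost already in dimension four. For a $d$-polytope $P$, let $f_0(P)$ be its number of vertices, $f_{0,d-1}(P)$ its number of vertex--facet incidences, and $p_Q(P)$ its number of facets of combinatorial type $Q$. We prove the following for every fixed $d\ge4$.
\begin{itemize}
\item It is undecidable whether a given inequality
\begin{equation}\label{eq:ineq}
a\,f_0(P)+b\,f_{0,d-1}(P)+\sum_{Q}c_Q\,p_Q(P)\ge0,
\end{equation}
with integer coefficients and finitely many terms, holds for all $d$-polytopes (Theorem~\ref{thm:ineq}).
\item There is a finite list $\mathcal L$ of $(d-1)$-polytopes for which it is undecidable whether a given polytope is a facet of a simple $d$-polytope whose other facets belong to $\mathcal L$ (Theorem~\ref{thm:list}). Thus, Eberhard's completion problem has no algorithmic solution when $\mathcal L$ takes the place of the hexagon.
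\item It is undecidable whether a given finite list contains all facet types of some simple $d$-polytope with more than $d(d+1)$ facets (Corollary~\ref{cor:list}). For $d=5$ the restriction on the number of facets can be dropped (Theorem~\ref{thm:five}).
\end{itemize}

The closest earlier result that we know of is a recent proof that feasibility of affine systems on flag vectors of polytopes is undecidable in dimension $177$~\cite{Aff}. Nevo~\cite{Nev} has suggested that recognizing the cone of face vectors may be undecidable. Our variables carry more information than flag vectors, so we do not answer his question, but we reach dimension four and need only a single homogeneous inequality. An analogous result for homomorphism densities in graphs is due to Hatami and Norine~\cite{HN}, and Bulitko~\cite{Bul} proved undecidability for possibly infinite graphs with prescribed vertex neighborhoods.

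We borrow two ideas from the theory of tilings: simulating a Turing machine by local rules~\cite{Ber}, and replacing colors by shapes~\cite{Gol}. The second is the difficult one here. A combinatorial facet has no bumps and dents, so each of its faces fits against the same face of another copy of itself, possibly in many rotations. In addition, any structure that we add to distinguish the facets consists of further facets, which might assemble in unintended ways, and the intended assembly must remain convex.

In Section~\ref{sec:decorations} we describe a subdivision that encodes colors and preserves convexity, and in Section~\ref{sec:recovery} we prove that the colors can be recovered locally. Section~\ref{sec:realization} realizes computations as colored convex polytopes. Section~\ref{sec:undecidability} combines these ingredients.

\section{Decorations}\label{sec:decorations}

\subsection{Definitions}

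Fix $d\ge4$. We work mostly with polar duals, in which the facets of a simple polytope become the vertex links of a simplicial polytope.

\begin{definition}
In a simplicial $(d-1)$-manifold, the faces with $d$, $d-1$, and $d-2$ vertices are called \emph{cells}, \emph{ridges}, and \emph{hinges}. The link of an interior hinge is a cycle, its \emph{ring}, and the length of this cycle is the \emph{degree} of the hinge. For $d=4$, the hinges are edges.
\end{definition}

\begin{definition}
To \emph{insert} a simplicial $d$-polytope $R$ into a cell $\sigma$, identify $\sigma$ with a facet of $R$ and replace it by all the other facets of $R$. Inserting a simplex is called \emph{stacking}.
\end{definition}

An insertion preserves the proper faces of $\sigma$, and creates no new faces on the previously existing vertices. Insertion into the boundary of a simplicial polytope is a connected sum along a simplex, and produces the boundary of another simplicial polytope~\cite[Section 3.2]{RG}.

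\begin{definition}
Fix a finite set of \emph{original colors}. A \emph{rule} is the star of a vertex (its \emph{center}) in a simplicial $d$-polytope, with original colors assigned to its vertices so that adjacent vertices have different colors. A \emph{rule set} is a possibly infinite set of rules in which the hinges containing the centers have bounded degree.
\end{definition}

We will replace each colored cell $\sigma$ by a ball $D(\sigma)$ with the same boundary, in two phases. Every choice made in the construction is to depend only on the set of colors of $\sigma$.

\subsection{Scaffolds}

The first phase subdivides $\sigma$ into a colored complex, its \emph{scaffold}, and declares some cells of this complex to be \emph{white}. For $d\ge5$, the scaffold is just $\sigma$, and it is white.

For $d=4$, first insert a cross-polytope into $\sigma$. Of the fifteen resulting cells, call those with one or three vertices of $\sigma$ \emph{black}, and the others white. Every vertex and every triangle lies in a black cell, and every edge lies in a white cell.

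Next, let $J$ be the free sum of two decagons. Its boundary is the join of two cycles $a_0\dots a_9$ and $b_0\dots b_9$: each cell consists of one edge from each cycle. With indices modulo ten, call the edges $a_{2i-1}a_{2i}$ and $b_{2j-1}b_{2j}$ \emph{connectors}, and call the remaining edges of the two cycles \emph{spacers}. Insert a copy of $J$ into each black cell, identifying that cell with $a_0a_1b_0b_1$. The other sixteen vertices of the copy are called \emph{private}. The remaining cells of the copy that consist of two spacers are declared white.

Give each added vertex a new color, which records its position in the scaffold and the colors of $\sigma$. In particular, one private color determines the coloring of its whole copy of $J$.

\begin{definition}
A \emph{key} is a hinge of a scaffold that is not a connector.
\end{definition}

\begin{observation}\label{obs:white}
Every key lies in a white cell, and no connector does.
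\end{observation}

\begin{proof}
This is immediate for $d\ge5$. For $d=4$, every spacer and every edge $a_ib_j$ lies in a cell of $J$ formed by two spacers. If this is the removed cell, the edge belongs to the cross-polytope and lies in one of its white cells. A connector has a private endpoint, so all cells that contain it belong to its copy of $J$, and none of them consists of two spacers.
\end{proof}

\subsection{Padding}

The second phase writes the colors of each key into its degree. In each set $\Sigma$ of $d$ colors, original or new, \emph{mark} one subset of size $d-1$. This marks one ridge of each white cell. The choice is arbitrary, except that in a white cell $a_{2i}a_{2i+1}b_{2j}b_{2j+1}$ we mark $a_{2i}a_{2i+1}b_{2j}$. Number all pairs $(\Sigma,\rho)$, where $\rho$ is an unmarked $(d-1)$-subset of $\Sigma$, by distinct positive integers. Give the $i$th pair \emph{weight} $B^i$, for an integer $B$ chosen below.

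To \emph{pad} a white cell, first stack in it, creating a vertex $z$. Then, for each unmarked ridge $\rho$, stack repeatedly in the current subcell that contains $\rho$, as many times as the weight of $\rho$ specifies. These new vertices are uncolored. The ball $D(\sigma)$ is obtained by padding all white cells of the scaffold, and we \emph{decorate} a colored complex by replacing each cell $\sigma$ with $D(\sigma)$.

\begin{definition}
The \emph{models} of a rule set are the stars of the centers of its decorated rules, together with the stars of the interior vertices of the finitely many balls $D(\sigma)$. When we speak of a hinge of a model, we mean one that contains its center.
\end{definition}

\begin{lemma}\label{lem:keys}
For every rule set, we can choose $B>10$ so that the following hold in all models.
\begin{enumerate}
\item Every key has degree at least $B$, and keys of equal degree have the same set of colors.
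\item Every connector has degree ten.
\item Every other hinge has degree at most six.
\end{enumerate}
Moreover, an uncolored center has at most $2d-1$ neighbors.
\end{lemma}

\begin{proof}
Before padding, the degrees of the keys are bounded by some constant $K$. Choose $B>\max(2K,10)$. An unpadded cell contributes one to the degree of each of its keys. A white cell contributes two, plus the weights of those of its unmarked ridges that contain the key. There are one or two such ridges, so by Observation~\ref{obs:white} the degree is at least $B$.

Adding these contributions in base $B$ causes no carries. The degree therefore determines which pairs $(\Sigma,\rho)$ contribute. Choose any $\Sigma$ that occurs among them. If it occurs with two subsets $\rho$, the color set of the key is their intersection. If it occurs with one, the color set is the intersection of that subset with the marked subset of $\Sigma$.

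Padding does not affect connectors. A hinge whose only uncolored vertex is $z$ starts with degree three, and each of its three cells receives at most one stacking that affects it. Any other new hinge starts with degree three and is affected by at most one later stacking. Finally, $z$ has $d+(d-1)$ neighbors, and the other uncolored vertices have at most $d+1$.
\end{proof}

In dimension four we will need some of the small degrees exactly.

\begin{observation}\label{obs:flank}
Let $x$ be a vertex of a copy of $J$, let $st$ be an edge of the cycle not containing $x$, and suppose that at least one of $x,s,t$ is private. After padding, the triangle $xst$ lies in two cells $xsty$ and $xsty'$, where $xy$ is the connector at $x$ and $xy'$ is as follows.
\begin{enumerate}
\item If $st$ is a connector, $xy'$ is the spacer at $x$, and so has degree at least $B$.
\item If $st$ is a spacer, $xy'$ has degree five when $x=b_j$ with $j$ even, and degree three otherwise.
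\end{enumerate}
\end{observation}

\begin{proof}
In $J$, the two cells join $st$ to the connector and to the spacer at $x$. Neither is the removed cell, and the second is padded exactly when $st$ is a spacer. In that case, $y'=z$ if $xst$ is marked, and otherwise $y'$ is the last vertex stacked over $xst$.
\end{proof}

\section{Recovering the colors}\label{sec:recovery}

\subsection{Charts}

Fix a rule set, and let $M$ be either a simplicial $(d-1)$-sphere or the boundary complex of an arbitrary $d$-polytope. No coloring of $M$ is given.

\begin{definition}
A vertex $v$ of $M$ is \emph{listed} if all faces containing it are simplices and its star is isomorphic to a model, with $v$ as the center. For each listed vertex, fix one such isomorphism, its \emph{chart}. The chart \emph{labels} some vertices of the star of $v$ by colors. The \emph{color} of $v$ is the label, if any, that its own chart gives to it. A face is \emph{original at $v$} if the model of $v$ comes from a rule and the face corresponds to one that contains the center in the undecorated rule. We call $v$ \emph{safe} if all vertices within distance four of it are listed.
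\end{definition}

An original ridge at $v$ is a face of $M$, whereas an original cell is only a set of $d$ vertices. Our goal is to show that nearby charts agree. Initially we know only the following consequence of Lemma~\ref{lem:keys}.

\begin{observation}\label{obs:agree}
If a hinge of $M$ is a key in the chart of one of its vertices, then it is a key, with the same set of labels, in the chart of each of its listed vertices.
\end{observation}

\subsection{Dimensions five and higher}

\begin{lemma}\label{lem:high}
Let $d\ge5$, let $v$ and its neighbors be listed, and let $\sigma$ be an original cell at $v$. Then the charts of all vertices of $\sigma$ label $\sigma$ in the same way.
\end{lemma}

\begin{proof}
Let $u\ne v$ be a vertex of $\sigma$, and let $\lambda$ and $\mu$ be the labelings given by the charts of $v$ and $u$. For any two vertices $x,y$ of $\sigma\setminus\{u,v\}$, the hinge $\sigma\setminus\{x,y\}$ has the same set of labels under $\lambda$ and $\mu$. Since $d-2\ge3$, these hinges cover $\sigma$. So $\mu$ is defined on $\sigma$, and $\mu(\sigma)=\lambda(\sigma)$ is a set of $d$ colors. Taking complements gives $\mu(\{x,y\})=\lambda(\{x,y\})$, and intersecting two such pairs gives $\mu(x)=\lambda(x)$. Thus $\mu$ agrees with $\lambda$ on $\sigma$, except that it might exchange the labels of $u$ and $v$.

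Suppose that it does. Choose a hinge $\eta\subset\sigma$ that contains $u$ but not $v$, and another vertex $w$ of $\eta$. This hinge is a face of $M$, because $\eta\cup\{v\}$ is. All of its vertices are labeled by $\mu$, so it is a key in the chart of $u$, and its labels there do not include $\mu(v)=\lambda(u)$. But by the previous paragraph, the chart of $w$ gives $u$ the label $\lambda(u)$. This contradicts Observation~\ref{obs:agree}.
\end{proof}

\subsection{Dimension four}

For $d=4$, a key does not tell us how the charts at its two ends are rotated relative to each other, or even that its ends have different colors. The connectors supply this information. Call a cell of $M$ \emph{consistent} if all four of its vertices have colors, and all four of their charts label it by these colors.

\begin{lemma}\label{lem:connector}
Let $d=4$, let $uv$ be an edge of degree ten, and let all vertices within distance two of $u$ be listed. Then every cell containing $uv$ is consistent.
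\end{lemma}

\begin{proof}
By Lemma~\ref{lem:keys}, $uv$ is a connector in the charts of both $u$ and $v$. Let $\alpha$ and $\beta$ be the colors of $u$ and $v$, and let $\lambda$ and $\mu$ be their labelings of the ring of $uv$. Each of these labelings identifies the ring with one of the two cycles in a colored copy of $J$. For each ring vertex $x$, the edges $ux$ and $vx$ are keys with color sets $\{\alpha,\lambda(x)\}$ and $\{\beta,\mu(x)\}$. The color of $x$ belongs to both sets. The chart of $x$ gives $u$ and $v$ different labels, because they are adjacent.

\emph{The colors $\alpha$ and $\beta$ are different.} Suppose that $\alpha=\beta$. Then each ring vertex $x$ has color $\alpha$, for otherwise its chart would label both $u$ and $v$ by $\alpha$. So this chart labels them by $\lambda(x)$ and $\mu(x)$. Each of $\lambda$ and $\mu$ takes non-private values at only two ring vertices, which are consecutive. Deleting these vertices leaves at least six vertices in at most two paths. Hence there are three consecutive vertices $x_1,x_2,x_3$ at which both labels are private.

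In the chart of $x_k$, the adjacent private vertices labeled $\lambda(x_k)$ and $\mu(x_k)$ lie in a single copy of $J$, which also contains the center. It follows that the copies of $J$ seen by $u$, $v$, and $x_k$ all have the same coloring, and that $\lambda(x_k)$ and $\mu(x_k)$ are consecutive on the cycle not containing $\alpha$. As $k$ increases, both labels move around this cycle one step at a time. They move in the same direction, since otherwise their difference would take three distinct values modulo ten. Therefore, the pairs $\{\lambda(x_k),\mu(x_k)\}$ are alternately connectors and spacers.

By Observation~\ref{obs:flank}, exactly one of the two ring edges at $x_k$ has degree different from ten. This degree is at least $B$ when the pair is a connector, and at most five when it is a spacer. But the edge of this kind at $x_2$ is also the edge of this kind at $x_1$ or at $x_3$, a contradiction.

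\emph{The labelings $\lambda$ and $\mu$ are equal.} Since $\alpha\ne\beta$, a ring vertex $x$ can have color $\alpha$ only if $\mu(x)=\alpha$, and color $\beta$ only if $\lambda(x)=\beta$. So at least eight ring vertices have color $\lambda(x)=\mu(x)$. Some of these colors are private. Consequently the copies of $J$ seen by $u$ and $v$ have the same coloring, and $\lambda$ and $\mu$ map the ring to the same cycle. Two isomorphisms of cycles that agree at three vertices are equal. Both $\alpha$ and $\beta$ lie on the other cycle, so every ring vertex $x$ has color $\lambda(x)$, and its chart labels $u$ and $v$ by $\alpha$ and $\beta$. Taking $x$ to have a private color shows that $\alpha\beta$ is an edge of that other cycle. There are three cases.

\begin{itemize}
\item \emph{The pair $\alpha\beta$ is a connector.} One of $\alpha,\beta$ is private, so Observation~\ref{obs:flank} applies in the chart of every ring vertex $x$. That chart sees one of its ring edges as the spacer at $x$ and the other as the connector at $x$. The spacer is a key, so its other endpoint must have one of the two colors of that spacer. Only one ring neighbor of $x$ does. Thus the chart of $x$ labels both ring neighbors by their colors. The charts of $u$ and $v$ label each other correctly, as the ends of a connector, and the lemma holds for $uv$.

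\item \emph{The pair $\alpha\beta$ is a spacer of the $a$-cycle.} By Observation~\ref{obs:flank}, the ring vertex with color $b_4$ has a ring edge of degree five. Its ring neighbors have colors $b_3$ and $b_5$, and their ring edges have degrees three and ten. So this case cannot occur.

\item \emph{The pair $\alpha\beta$ is a spacer of the $b$-cycle.} The ring vertex with color $a_4$ has a ring edge $g$ of degree ten, whose ends have different colors on the $a$-cycle. The argument so far used only the charts of the ends and ring vertices of an edge, so it applies to $g$, and $g$ falls into the first case. The cell formed by $g$ and $uv$ is therefore consistent. But then the chart of $u$ labels $uv$ as the spacer $\alpha\beta$, although it sees $uv$ as a connector. So this case cannot occur either.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:four}
Let $d=4$, and let all vertices within distance three of $v$ be listed. Then every original triangle at $v$ lies in a consistent cell.
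\end{lemma}

\begin{proof}
In the chart of $v$, the triangle is a face of a black cell, and so a face of the removed cell of a copy of $J$. The other cell of this copy on the triangle contains a connector $g$. If $v\in g$, Lemma~\ref{lem:connector} applies directly. Otherwise, $g$ lies on the ring of the connector at $v$ in this copy. The cells around the latter connector are consistent, so the endpoints of $g$ also see $g$ as a connector. It therefore has degree ten, and we apply Lemma~\ref{lem:connector} to $g$.
\end{proof}

\subsection{Agreement of charts}

The preceding lemmas give the following theorem in all dimensions $d\ge4$.

\begin{theorem}\label{thm:recover}
If $v$ is safe, then every original cell at $v$ is an original cell, with the same labels, at each of its vertices.
\end{theorem}

\begin{proof}
Decoration creates no new faces on original vertices. So Lemmas~\ref{lem:high} and~\ref{lem:four} give the corresponding statement for original ridges, both at $v$ and at its neighbors. Let $\sigma$ be an original cell at $v$, let $u\in\sigma$, and choose a hinge of $\sigma$ containing $u$ and $v$. The charts of $u$ and $v$ agree on the original ridges containing this hinge, and on their labels. In each chart, the original cells containing the hinge are the unions of two such ridges that are consecutive in the cyclic order of its ring. Hence the charts agree on these cells as well.
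\end{proof}

\begin{corollary}\label{cor:global}
Suppose that every vertex of $M$ is listed, and that at least one has a color. Then there is a colored closed connected simplicial $(d-1)$-manifold $T$, with $H^1(T;\mathbb Z)=0$, whose vertices are vertices of $M$ and whose stars are the rules used by their charts.
\end{corollary}

\begin{proof}
Some vertex has an original color. This is immediate for $d\ge5$. For $d=4$, every colored vertex lies on a connector. By Lemma~\ref{lem:connector}, the ring of this connector carries the colors of one cycle of a copy of $J$, and contains a connector whose ring carries the colors of the other cycle. These twenty colors include those of a black cell, at least one of which is original.

By Theorem~\ref{thm:recover}, the original cells form a complex whose stars are the required rules. Let $T$ be one of its components, and let $X$ be the union of the ridges of $T$. Then $X$ is a connected subcomplex of the sphere $M$.

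The boundary of each cell $\sigma$ of $T$ separates $M$ into two regions. At each vertex of $\sigma$, the chart identifies one side of $\partial\sigma$ with the interior of $D(\sigma)$, and this side is locally disjoint from $X$. Any two vertices of $\sigma$ select the same side: they share a hinge, this hinge lies in at least three ridges of $X$, and so only one side is disjoint from $X$ near it. Let $U_\sigma$ be the region on the selected side. It is disjoint from $X$ because $X$ is connected. The two sides of each ridge of $X$ are occupied by the regions of its two cells, so the regions $U_\sigma$ are all the components of $M\setminus X$.

Since $\sigma$ is contractible, the identity on $\partial\sigma$ extends to a map from the closure of $U_\sigma$ to $\sigma$. Thus the inclusion $X\to T$ factors through $M$, and the restriction $H^1(T;\mathbb Z)\to H^1(X;\mathbb Z)$ is zero. It is also injective, because $X$ contains the graph of $T$.
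\end{proof}

\section{Realization}\label{sec:realization}

We now construct convex polytopes that carry the computations of a Turing machine. A single vertex will hold the input, and all other stars will come from a fixed finite set.

\subsection{Triangulated frusta}

For integers $1\le n<m$, consider the frustum
\[
F=\{x\in\mathbb R^d : 0\le x_1\le x_2\le\dots\le x_d,\ \ n\le x_d\le m\}.
\]
We call its facets $x_d=n$ and $x_d=m$ the \emph{bottom} and the \emph{top}, and call its other facets \emph{lateral}. The hyperplanes on which some $x_i$ or some $x_i-x_j$ is an integer cut $\mathbb R^d$ into the standard (Freudenthal) triangulation. Its vertices are the integer points, and two of them are adjacent when their difference, in one of the two orders, is a nonzero $0/1$ vector. This triangulation restricts to $F$ and to each face of $F$.

\begin{definition}
The sphere $T(n,m)$ is formed from the triangulated boundary of $F$ by replacing the bottom facet with the cone over its boundary from a new vertex, the \emph{apex}.
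\end{definition}

\begin{lemma}\label{lem:convex}
$T(n,m)$ is the boundary complex of a simplicial $d$-polytope.
\end{lemma}

\begin{proof}
Place the apex beyond the bottom of $F$ and beneath its other facets, and let $F^+$ be the resulting convex hull. Then $T(n,m)$ subdivides $\partial F^+$. Let $h$ be the sum of the distances to those hyperplanes of the triangulation that meet $F$. On the pyramidal facets of $F^+$, redefine $h$ to be zero at the apex and linear on each segment from the apex to the boundary of the bottom. On each facet of $F^+$, the function $h$ is convex, and its domains of linearity are the cells of $T(n,m)$.

Move the origin into the interior of $F^+$, and extend the function $1+\varepsilon h$ from $\partial F^+$ to $\mathbb R^d$ by positive homogeneity. For small $\varepsilon>0$, the extension bends strictly convexly across the cone over every ridge of $T(n,m)$. For ridges interior to a facet of $F^+$ this is due to $h$, and for the others it is due to the convexity of $F^+$. The set where the extension is at most one is the desired polytope.
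\end{proof}

\subsection{Rules for a Turing machine}

Let $A$ be a recursively enumerable set of positive integers. Choose a deterministic Turing machine with tape squares $0,1,2,\dots$ that starts on square $0$ and never moves to its left. On input $1^{n+1}$, it should enter an accepting state if and only if $n\in A$. We arrange that it does so on square $0$, and that a halted configuration repeats forever.

A \emph{symbol} is a tape letter, or a tape letter together with a state to indicate the presence of the head. The symbol of a square after one step is a function $\tau$ of the previous symbols of that square and its two neighbors, where a missing neighbor counts as blank. We define $\tau$ arbitrarily on triples that cannot occur.

Suppose that a symbol has been assigned to each integer point $x$ of $T(n,m)$. We let the color of $x$ record three things: its symbol, its coordinates modulo three, and the set of defining inequalities of $F$ that are tight at $x$. The apex gets a color of its own. This uses a finite set of colors, independent of $n$ and $m$. Adjacent integer points have different colors, and these colors determine the difference of the two points, which we call the \emph{displacement} of their edge.

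Write $[j,t]=(0,\dots,0,j,t)$ for $0\le j\le t$ and $n\le t\le m$. These are the vertices of $T(n,m)$ in a trapezoidal face of $F$. The point $[j,t]$ will represent square $j$ after $t-n$ steps. We impose the following conditions at $[j,t]$, all of which involve only its star.
\begin{itemize}
\item If $t<m$, the symbol of $[j,t+1]$ is obtained by applying $\tau$ to the symbols of $[j-1,t]$, $[j,t]$, and $[j+1,t]$, with points outside the trapezoid counting as blank.
\item If $j=t<m$, the symbol of $[t+1,t+1]$ is blank.
\item If $j=0$ and $t=m$, the symbol of $[j,t]$ includes the accepting state.
\end{itemize}
No conditions are imposed at the other integer points.

\begin{definition}
Let $\mathcal R$ be the set of colored stars of integer points that occur in any sphere $T(n',m')$, under any assignment of symbols that meets the conditions at the center of the star. Let $S_n$ be the colored star of the apex of $T(n,m)$, when the points $[j,n]$ carry the initial configuration on input $1^{n+1}$ and all other neighbors of the apex are blank.
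\end{definition}

The rule $S_n$ does not depend on $m$. Every integer point has fewer than $2^{d+1}$ neighbors, and every hinge contains an integer point. Hence $\mathcal R$ is finite, and $\mathcal R\cup\{S_1,S_2,\dots\}$ is a rule set. We fix one decoration for this entire rule set.

\begin{definition}
Let $\mathcal L$ be the finite list of simple $(d-1)$-polytopes dual to the links of the centers of the models of $\mathcal R$. Let $Q_n$ be dual to the link of the center of the decorated rule $S_n$, and put $\mathcal L_n=\mathcal L\cup\{Q_n\}$.
\end{definition}

These are indeed polytopes, since each of the links occurs in a decorated simplicial polytope. The combinatorial type of $Q_n$ is computable from $n$.

\begin{lemma}\label{lem:yes}
If $n\in A$, there are infinitely many simple $d$-polytopes in which one facet has type $Q_n$ and all others belong to $\mathcal L$.
\end{lemma}

\begin{proof}
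For any sufficiently large $m$, write the computation on the trapezoid of $T(n,m)$ and leave all other points blank. After $t-n$ steps the head has not passed square $t-1$, so the conditions hold at every point. Decorate this sphere. The result is polytopal by Lemma~\ref{lem:convex}, because decoration consists of insertions. Its dual has the required facets.
\end{proof}

\section{Undecidability}\label{sec:undecidability}

\subsection{Tracing a computation}

Fix $n$, and apply Section~\ref{sec:recovery} to the rule set $\mathcal R\cup\{S_n\}$. Whenever the star of a listed vertex is isomorphic to the model of $S_n$, we choose such an isomorphism as its chart and call the vertex an \emph{apex}.

\begin{lemma}\label{lem:trace}
If $n\notin A$, the number of apexes of $M$ is at most the number of vertices that are listed but not safe.
\end{lemma}

\begin{proof}
In this proof, the neighbors of a vertex are those joined to it by original edges in its chart. An integer point has at most one neighbor with any given displacement. Let $e_1,\dots,e_d$ be the unit vectors. For a listed vertex with the color of an integer point, define its \emph{parent} to be the first of the following that exists in its chart: the neighbor labeled as an apex, the neighbor at displacement $-e_d$, or the neighbor at displacement $-e_{d-1}-e_d$. Apexes have no parent.

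We assign each unsafe apex to itself. From a safe apex $q$, we construct rows of listed vertices $v(0,t),\dots,v(t,t)$, for $t=n,n+1,\dots$, with these properties:
\begin{enumerate}
\item The color of $v(j,t)$ records the same tight lateral inequalities as $[j,t]$, and the symbol of square $j$ after $t-n$ steps.
\item For $j<t$, the vertices $v(j,t)$ and $v(j+1,t)$ are neighbors of each other, with displacement $e_{d-1}$.
\item Following parents from $v(j,t)$ leads to $q$ in exactly $t-n+1$ steps.
\end{enumerate}
Row $n$ is read from the chart of $q$, and has these properties by Theorem~\ref{thm:recover}.

Suppose that all vertices of row $t$ are safe. By property 1, the rule of $v(j,t)$ is the star of some point $[j',t']$ in some $T(n',m')$, where $j'=0$ exactly when $j=0$, and $j'=t'$ exactly when $j=t$. By property 2, either all colors in the row record the top inequality as tight, or none does. In the first case the rule at $v(0,t)$ would require an accepting state, contrary to $n\notin A$.

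So we may define $v(j,t+1)$ to be the neighbor of $v(j,t)$ at displacement $e_d$, and $v(t+1,t+1)$ to be the neighbor of $v(t,t)$ at displacement $e_{d-1}+e_d$. The rules at row $t$ give property 1 for the new row. For $j<t$, let $w$ be the neighbor of $v(j,t)$ at displacement $e_{d-1}+e_d$. It forms an original triangle with $v(j,t)$ and $v(j+1,t)$, so Theorem~\ref{thm:recover} implies that $w=v(j+1,t+1)$. Now, for every $j\le t$, the vertices $v(j,t)$, $v(j,t+1)$, and $v(j+1,t+1)$ form an original triangle at $v(j,t)$. Applying the same theorem to this triangle gives property 2, and shows that the parent of each new vertex is the vertex from which it was defined. This proves property 3.

By property 3, the rows are pairwise disjoint, including rows that come from different apexes. Since $M$ is finite, some row from $q$ contains an unsafe vertex. Assigning $q$ to this vertex completes an injection.
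\end{proof}

\subsection{Linear inequalities}

\begin{theorem}\label{thm:ineq}
For every fixed $d\ge4$, no algorithm decides whether a given inequality of the form~\eqref{eq:ineq} holds for all convex $d$-polytopes. The same is true for simple $d$-polytopes.
\end{theorem}

\begin{proof}
Take $A$ to be recursively enumerable but undecidable. For a $d$-polytope $P$, put
\[
\gamma(P)=f_{0,d-1}(P)-\sum_{Q\in\mathcal L_n}f_0(Q)\,p_Q(P),
\qquad
\delta(P)=f_{0,d-1}(P)-d\,f_0(P).
\]
Both are nonnegative. The first is the sum of the numbers of vertices of the facets outside $\mathcal L_n$, and the second vanishes exactly when $P$ is simple. We will compute an integer $C_n$ for which
\begin{equation}\label{eq:hard}
p_{Q_n}(P)\le C_n\bigl(\gamma(P)+\delta(P)\bigr)
\end{equation}
holds for all $P$ when $n\notin A$. When $n\in A$, the simple polytopes of Lemma~\ref{lem:yes} violate~\eqref{eq:hard}, so this will prove both statements.

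Let $n\notin A$, let $M$ be the boundary of the dual of $P$, and let $\Delta$ bound the numbers of vertices and of facets of the members of $\mathcal L_n$. A nonsimple vertex of $P$ lies in $k\ge d+1$ facets, and $k\le(d+1)(k-d)$. So at most $(d+1)\delta$ facets contain a nonsimple vertex. The unlisted vertices of $M$ correspond to these facets and to the facets outside $\mathcal L_n$. Their total number of incidences with maximal faces of $M$ is therefore at most $\gamma+\Delta(d+1)\delta$.

A listed vertex adjacent to an unlisted one shares a maximal face with it, and this face is a simplex. Hence there are at most $d(\gamma+\Delta(d+1)\delta)$ such vertices. Every listed unsafe vertex can be reached from one of them by a path of at most three edges through listed vertices, each of which has at most $\Delta$ neighbors. Finally, a facet of type $Q_n$ either contains a nonsimple vertex or corresponds to an apex. By Lemma~\ref{lem:trace},
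\[
p_{Q_n}\le(d+1)\delta+(\Delta+1)^3\,d\,\bigl(\gamma+\Delta(d+1)\delta\bigr).
\]
We may thus take $C_n=d(d+1)(\Delta+1)^4$.
\end{proof}

\subsection{Lists of facets}

We next show that the input facet does not need to be required explicitly: every sufficiently large assembly must use it. For this we need the lower bound theorem.

\begin{lemma}[Barnette~\cite{Bar73}; see also~\cite{Kal87}]\label{lem:lbt}
A closed connected triangulated $(d-1)$-manifold with $N$ vertices has at least $dN-\binom{d+1}2$ edges.
\end{lemma}

\begin{lemma}\label{lem:apex}
If every vertex of $M$ is listed, and at least one has a color, then $M$ has an apex.
\end{lemma}

\begin{proof}
Suppose not, and let $T$ be given by Corollary~\ref{cor:global}. All of its stars belong to $\mathcal R$, so the displacements sum to zero around each triangle. Since $H^1(T;\mathbb Z)=0$, we can assign coordinates in $\mathbb Z^d$ to its vertices so that the displacements are their differences. Choose a vertex that minimizes the last coordinate and, subject to this, the first coordinate.

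The star of this vertex is that of an integer point $x$ in some $T(n',m')$. It contains no apex, so $x_d>n'$. If $x$ lies on a lateral facet, subtracting one from all coordinates equal to $x_d$ gives a neighbor on the same facet, with a smaller last coordinate. Otherwise $x$ is in the relative interior of the top, and $x-e_1$ is a neighbor. Both cases contradict the choice of the vertex.
\end{proof}

\begin{theorem}\label{thm:list}
For every $d\ge4$ and every recursively enumerable set $A$ of positive integers, there are a finite list $\mathcal L$ and a computable sequence $Q_1,Q_2,\dots$ of simple $(d-1)$-polytopes for which the following are equivalent.
\begin{enumerate}
\item $n\in A$.
\item Some simple $d$-polytope has one facet of type $Q_n$ and all other facets in $\mathcal L$.
\item Infinitely many simple $d$-polytopes have all their facets in $\mathcal L\cup\{Q_n\}$.
\item Some simplicial $(d-1)$-sphere with more than $d(d+1)$ vertices has all its vertex links dual to members of $\mathcal L\cup\{Q_n\}$.
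\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:yes}, condition 1 implies conditions 2 and 3, and by duality condition 3 implies condition 4. Under condition 2, the dual polytope has an apex and no unsafe vertices, so $n\in A$ by Lemma~\ref{lem:trace}.

Finally, let $M$ be a sphere as in condition 4, with $N$ vertices. If no vertex had a color, then Lemmas~\ref{lem:keys} and~\ref{lem:lbt} would give $(2d-1)N\ge2dN-d(d+1)$, contrary to $N>d(d+1)$. So $M$ has an apex by Lemma~\ref{lem:apex}, and again $n\in A$.
\end{proof}

\begin{corollary}\label{cor:list}
For every fixed $d\ge4$, it is undecidable whether a given finite list contains all facet types of some simple $d$-polytope with more than $d(d+1)$ facets. This remains true when all members of the list but one are fixed. When such a polytope exists, the size of the smallest one is not bounded by any computable function of the list.
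\end{corollary}

\begin{proof}
Take $A$ undecidable. For the list $\mathcal L_n$, the stated property follows from condition 3 and implies condition 4. A computable bound would allow it to be decided by enumerating the combinatorial types of polytopes up to that size, which is possible by Tarski's theorem~\cite[Section 5.5]{Gru}.
\end{proof}

\subsection{Removing the size restriction in dimension five}

The threshold $d(d+1)$ is needed because padding puts the simplex into $\mathcal L$. In dimension five, a different padding avoids this.

\begin{theorem}\label{thm:five}
It is undecidable whether a given finite list of $4$-polytopes contains all facet types of some simple $5$-polytope.
\end{theorem}

\begin{proof}
For a simplicial $3$-sphere $L$ with face numbers $f_0,\dots,f_3$, let
\[
\kappa(L)=1-\frac{f_0}2+\frac{f_1}3-\frac{f_2}4+\frac{f_3}5=1-\frac{f_0}5+\frac{f_1}{30},
\]
where the second equality uses $f_2=2f_3$ and $f_3=f_1-f_0$. The sum of $\kappa$ over the vertex links of a $4$-sphere is its Euler characteristic, two. A connected sum of $L$ and $L'$ along a tetrahedron has value $\kappa(L)+\kappa(L')-2/5$.

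Form a simplicial $5$-polytope $R$ from the regular $600$-cell in $\mathbb R^4\times\{0\}$ by replacing one vertex $(u,0)$ with the two points $u_\pm=(u,\pm1)$. The link of any other vertex is either the suspension of an icosahedron, with $(f_0,f_1)=(14,54)$, or its one-point suspension, with $(f_0,f_1)=(13,48)$. In both cases $\kappa=0$.

Modify the padding by inserting $R$ wherever we previously stacked. Always remove a facet of $R$ that contains $u_+$ and $u_-$, and identify these two vertices with colored vertices. This is possible because every cell used in padding has at least four colored vertices. For repeated insertions over one ridge, use the same identification on that ridge each time. The link of each uncolored vertex is now a connected sum of one or more links with $\kappa=0$, and so has $\kappa\le0$.

Each uncolored vertex belongs to at most five copies of $R$, so the degrees of the hinges that are not keys are bounded independently of $B$. The contribution of each weight to the degree of a key is multiplied by a bounded positive integer, and the remaining contribution is still bounded. Thus, for large $B$, the first part of Lemma~\ref{lem:keys} holds with the same proof, and all other hinges have degree less than $B$. For $d=5$, these are the only facts about degrees used in proving Lemmas~\ref{lem:yes}, \ref{lem:trace}, and~\ref{lem:apex}, so those lemmas remain valid.

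Any $4$-sphere whose vertices are all listed has a link with $\kappa>0$, and hence a colored vertex. By Lemmas~\ref{lem:apex} and~\ref{lem:trace}, it can exist only if $n\in A$. Lemma~\ref{lem:yes} gives the converse.
\end{proof}

\section{Conclusions}

We have shown that, from dimension four onward, the combinatorial types of facets can force a simple convex polytope to carry out an arbitrary computation. As a consequence, there is no effective description of the linear inequalities obeyed by the facet counts of convex polytopes, nor of the finite sets of facets from which infinitely many simple polytopes can be built.

Our methods leave several questions unanswered. We have not settled the original problem of Perles and Shephard, in which there is only one facet type and the polytope need not be simple. For simple $5$-polytopes, the one-type problem is decidable, because $\kappa$ determines the number of facets, but dimension four has no such formula. Is the one-type problem decidable there? Can the restriction to more than twenty facets be removed from the four-dimensional case of Corollary~\ref{cor:list}? Finally, our inequalities rely on facet types with many vertices. Is there a bound on the size of the facet types for which the valid inequalities of $4$-polytopes are already undecidable?

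\end{document}
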